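\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{A four-dimensional symplectic resolution without a dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14B05; Secondary 14E15, 14L30, 55N91}

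\begin{abstract}
We show that the symplectic resolutions of the four-dimensional quotient singularity of the
binary tetrahedral group have no symplectic dual in the sense of Braden, Licata, Proudfoot and
Webster. Nor do they have a partner, smooth or singular, that satisfies the Hikita--Nakajima
conjecture in both directions and has a half-dimensional core.
\end{abstract}

\maketitle

Let $\pi:Y\to X$ be a conical symplectic resolution. Thus $Y$ is a smooth complex symplectic
variety, $\pi$ is a projective birational morphism onto a normal affine variety, and $\C^*$ acts
on both, scaling the symplectic form and contracting $X$ to a point $0$. The fibre $\pi^{-1}(0)$
is called the core. Let $T$ be a maximal torus in the connected group of Hamiltonian automorphisms
that commute with $\C^*$, and assume that the fixed locus $Y^T$ is finite. Two finite reflection
groups belong to this situation. The Weyl group of the Hamiltonian automorphism group acts on the
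Lie algebra $\ft$ of $T$, and Namikawa's Weyl group \cite{NamikawaWeyl} acts on $H^2(Y)$.

Braden, Licata, Proudfoot and Webster observed that such resolutions tend to come in pairs
$(Y,Y^!)$ in which these structures are exchanged. Their definition of a symplectic duality
\cite[Def.~10.1]{BLPW} centres on a Koszul duality of categories. Of its more elementary
requirements we need only two:
\begin{enumerate}
\item[(D1)] The fixed loci $Y^T$ and $(Y^!)^{T^!}$ have the same number of points.
\item[(D2)] There is a linear isomorphism $H^2(Y,\R)\cong\ft^!_\R$ that identifies the integral
classes with the cocharacters of $T^!$, and Namikawa's Weyl group of $Y$ with the Weyl group of
the Hamiltonian automorphism group of $Y^!$.
\end{enumerate}
A second approach to the duality goes back to Hikita \cite{Hikita} and, in its equivariant form,
to Nakajima. It predicts that the cohomology ring of $Y^!$ is the coordinate ring of the fixed
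scheme $X^T$, and it also makes sense if $Y^!$ is only a partial resolution. Kamnitzer's survey
\cite{Kamnitzer} discusses both approaches. Neither gives a construction of $Y^!$ from $Y$, and
one is left with the question which resolutions have a dual.

For the quotients $(\fh\oplus\fh^*)/\Gamma$ by irreducible complex reflection groups, this question
comes down to a single case. Bellamy \cite{Bellamy} showed that a symplectic resolution exists only
for the symmetric groups, the wreath products $G(m,1,n)$ and the binary tetrahedral group. In the
first two cases the partners are known. They come from Hilbert schemes of points and from moduli
spaces of framed sheaves on the plane, see \cite{BLPW}, \cite{Hikita} and the work of Krylov and
Shlykov \cite{KrylovShlykov}. These are quiver varieties, for which the equivariant Hikita
isomorphism is established in general in a recent preprint \cite{OpenAI}. Beyond quiver varieties
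it can fail: Hoang, Krylov and Matvieievskyi \cite{HKM} disproved it for certain pairs of Slodowy
varieties. A result of that kind tests a proposed partner and does not exclude others.

Here we settle the remaining case in the negative. For the binary tetrahedral group, no conical
symplectic resolution satisfies (D1) and (D2), by Theorem~\ref{thm:A}. Independently, the
Hikita--Nakajima isomorphisms cannot both hold for any partner whose core has the expected
dimension, even if singularities are allowed, by Theorem~\ref{thm:B}. Dimension four is the
smallest in which a singular $X$ can behave in this way: the only singular surfaces that occur are
of type $A_n$, and their resolutions are dual to $T^*\PP^n$.

\section{The seven fixed points}

Let $\Gamma\subset\GL(\fh)$, $\dim\fh=2$, be the binary tetrahedral group in its reflection
representation, the group $G_4$ of Shephard and Todd. Put $X=(\fh\oplus\fh^*)/\Gamma$. Lehn and
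Sorger \cite{LehnSorger} constructed two projective symplectic resolutions of $X$. Let $Y\to X$ be
either of them, or any other projective symplectic resolution. The only quadratic invariant of
$\Gamma$ is the pairing of $\fh$ with $\fh^*$, up to a scalar. Hence $T$ is the one-dimensional
torus induced by $(v,v^*)\mapsto(tv,t^{-1}v^*)$. It fixes only the origin of $X$. The components
of $Y^T$ are therefore symplectic subvarieties of the core. As the core is isotropic
\cite{KaledinPoisson}, they are points.

By the McKay correspondence \cite{KaledinMcKay}, $Y$ has no odd rational cohomology, and
$b_{2i}(Y)$ counts the conjugacy classes in $\Gamma$ whose fixed spaces in $\fh\oplus\fh^*$ have
codimension $2i$. The numbers for $i=0,1,2$ are $1,2,4$. In particular, $Y^T$ consists of seven
points.

The lattice of integral classes can be read off from the two Weil divisors $W_1$ and $W_2$ of
\cite{LehnSorger}. These are the images of $\ell\times\fh^*$ and $\fh\times\ell'$, where $\ell$ and
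$\ell'$ are the lines fixed by a reflection. The singular locus of $X$ is irreducible. A
transversal slice at a general point is the $A_2$-singularity $\C^2/(\Z/3)$, and $W_1$, $W_2$ cut
it in the images of the two coordinate axes. Over the slice, $Y$ is the minimal resolution. If its
exceptional curves $C_1$, $C_2$ are suitably numbered, the strict transforms satisfy
$\widetilde W_i\cdot C_j=\delta_{ij}$. As $b_2(Y)=2$, restriction to the resolved slice identifies
$H^2(Y,\Z)$ modulo torsion with the weight lattice of the root system $A_2$. It also follows that
monodromy does not exchange $C_1$ and $C_2$. Hence Namikawa's Weyl group is the full Weyl group
$S_3$ of the slice \cite{NamikawaWeyl}.

Finally we recall some standard facts. Let $M$ be any conical symplectic resolution, with core $F$.
Suppose that a torus $H$ acts symplectically on $M$, commutes with $\C^*$ and has finitely many
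fixed points. These points then lie in $F$. Let $Z$ be a connected component of the fixed locus of
a subtorus.
\begin{enumerate}
\item[($*$)] $Z$ is smooth and symplectic, and it is homotopy equivalent to its isotropic
projective subvariety $Z\cap F$. It has no odd rational cohomology, and the sum of its Betti
numbers is $|Z^H|$.
\end{enumerate}
The last sentence follows by applying the Bia{\l}ynicki-Birula decomposition twice: first to the
conical action on $Z$, then to the action of $H$ on the smooth projective variety $Z^{\C^*}$.

\begin{theorem}\label{thm:A}--- There is no conical symplectic resolution $Y^!$ that satisfies
{\em (D1)} and {\em (D2)}. In particular, $Y$ has no symplectic dual in the sense of \cite{BLPW}.
\end{theorem}

\begin{proof}
Suppose that $M=Y^!$ exists, and let $F$ be its core. Let $G$ be a Levi subgroup of its Hamiltonian
automorphism group that contains $H=T^!$. By (D2), $G$ has rank two and Weyl group $S_3$, so it is
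$\SL_3$ or $\PGL_3$. The $S_3$-coinvariants of the cocharacter lattice vanish for $\SL_3$, whereas
those of the weight lattice are $\Z/3$. Therefore $G=\PGL_3$, and we may take $H$ to be the
diagonal torus. By (D1), it has seven fixed points. We shall construct two invariant curves in a
fixed component that has room for only one.

Choose a $G$-linearised ample line bundle on $M$, and let $m(p)$ be its weight at $p\in M^H$. The
map $m$ is equivariant for the normaliser $N$ of $H$. Since $3$ does not divide $7$, the cyclic
permutation matrices fix some point $c\in M^H$, and then $m(c)=0$. The Lie algebra of the
stabiliser $G_c$ is invariant under $H$ and under cyclic permutations. If it contained a root
space, it would contain the matrix units $E_{12}$, $E_{23}$, $E_{31}$ or their transposes, and
these generate $\mathfrak{sl}_3$. The tangent space $T_cM$ would then be a nonzero representation
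of the adjoint group $G$. Such a representation has the weight zero, which is impossible at an
isolated fixed point. Thus the identity component of $G_c$ is $H$.

For each root $\alpha$, the orbit of $c$ under the root subgroup $U_\alpha$ is consequently an
affine line in $F$, on which $H$ acts with weight $\alpha$. Its closure contains a second fixed
point $p_\alpha$. With the appropriate sign convention for $m$, we have
$m(p_\alpha)=k_\alpha\alpha$ with $k_\alpha>0$. So $c$ and the six points $p_\alpha$ are distinct,
and they exhaust $M^H$. In particular, $c$ is the only fixed point of weight zero. It follows that
$G_c=N$, that $N$ permutes the $p_\alpha$ as it permutes the roots, and that $k_\alpha=k$ does not
depend on $\alpha$. Fix simple roots $\alpha$ and $\beta$. Then $k\alpha$ and $k(\alpha+\beta)$ are
adjacent vertices of the hexagon spanned by the weights.

For the first curve, note that the reflection in $\beta$ carries $p_\alpha$ to $p_{\alpha+\beta}$.
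Hence one of the groups $U_{\pm\beta}$ moves $p_\alpha$. The closure of the orbit is an irreducible
curve $C\subset F$ through $p_\alpha$, and $H$ acts on the orbit with weight $\pm\beta$. Let
$\omega=e^{2\pi i/3}$ and $g=\diag(1,\omega,\omega^2)$. As $\beta(g)\neq1$, the element $g$ acts
nontrivially on $C$.

For the second curve, let $\Phi=(\omega^{rs})_{r,s\in\Z/3}$ and $c'=\Phi c$. The stabiliser
$\Phi N\Phi^{-1}$ of $c'$ consists of the elements that permute the lines spanned by the three
columns of $\Phi$. It contains $g$ and all permutation matrices, but it does not contain $H$.
Therefore the orbit closure $\Sigma=\overline{Hc'}\subset F$ has positive dimension, is stable
under $N$ and is fixed pointwise by $g$. It has at least two $H$-fixed points, so it contains one
of the six points $p_\gamma$ and hence all of them. The weight polytope of $\Sigma$ is thus the
whole hexagon. The faces of this polytope correspond to the $H$-orbits in $\Sigma$. The edge from
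$k\alpha$ to $k(\alpha+\beta)$ gives an irreducible curve $C'\subset\Sigma$ through $p_\alpha$, on
which $H$ acts through a multiple of $\beta$. Since $g$ acts trivially on $C'$, we have $C'\neq C$.

Both curves are fixed pointwise by the identity component $H'$ of $\ker\beta$. Let $Z$ be the
component of $M^{H'}$ that contains them. The $H'$-weight of the line bundle is constant on $Z$, so
$m(Z^H)$ lies on the line $k\alpha+\R\beta$. Hence $Z^H=\{p_\alpha,p_{\alpha+\beta}\}$, and by
($*$) the Betti numbers of the projective variety $Z\cap F$ add up to $2$. If this variety has
dimension at least two, then $b_0$, $b_2$ and $b_4$ are all positive. If it has dimension one, then
$C$ and $C'$ are among its irreducible components and $b_0+b_2\geq3$. In both cases we have a
contradiction.
\end{proof}

\section{The Hikita--Nakajima isomorphisms}

The preceding proof depends on the group being $\PGL_3$. The group $\SL_3$ does act with seven
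fixed points on $T^*\PP(\Sym^2\C^3\oplus\C)$, although its torus is far from maximal there. One
might therefore hope to find a dual after giving up (D2), or after allowing $Y^!$ to be singular.
We now give an obstruction that involves neither lattices nor Weyl groups.

Let $X^!$ be a conical symplectic variety, with a symplectic form of weight two. Let $Y^!\to X^!$
be a $\Q$-factorial terminalisation and $T^!$ a Hamiltonian torus that commutes with the conical
action. We use the following results of Namikawa \cite{NamikawaFlops}, \cite{NamikawaBir}. There is
a universal Poisson deformation $\cY^!\to H^2(Y^!_{\reg},\C)$, and along the central fibre it is
locally trivial as a flat deformation. If $\cX^!$ denotes its affinisation, then
$\cY^!\to\cX^!$ is projective and is an isomorphism on the general fibre. The conical action
extends to the family, and the Hamiltonian action extends fibrewise. Let $\cX\to H^2(Y,\C)$ be the
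corresponding family for $X$.

In the form given in \cite{KrylovShlykov} and \cite{HKM}, the Hikita--Nakajima conjecture asks for
linear identifications $\ft^!=H^2(Y,\C)$ and $\ft=H^2(Y^!_{\reg},\C)$ and for isomorphisms of
graded algebras
\begin{enumerate}
\item[(H1)] $H^*_{T^!}(Y^!,\C)\cong\C[\cX^T]$ over $\C[\ft^!]$,
\item[(H2)] $H^*_T(Y,\C)\cong\C[(\cX^!)^{T^!}]$ over $\C[\ft]$.
\end{enumerate}
Here fixed loci carry their natural scheme structure. In addition, the duality is expected to
reverse the decomposition of homology by symplectic leaves \cite{Kamnitzer}. The nonzero
contribution of the open leaf of $X$ should then correspond to the homology of the core of $Y^!$
in degree $\dim Y^!$. We retain only the following consequence:
\begin{enumerate}
\item[(H3)] The core of $Y^!$ has dimension $\frac12\dim Y^!$.
\end{enumerate}

We first compute the algebra $A=\C[\cX^T]$ over $R=\C[H^2(Y,\C)]$. By \cite{BellamyCounting}, $\cX$
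is the Calogero--Moser family of $\Gamma$, the spectrum of the centre of the rational Cherednik
algebra at $t=0$. Its parameters correspond to the three characters of the group generated by a
reflection, and we write
$$R=\C[e_1,e_2,e_3]/(e_1+e_2+e_3).$$
The action of the centre on baby Verma modules gives an $R$-algebra homomorphism $A\to R$ for each
irreducible character $\chi$ of $\Gamma$, see \cite{Gordon} and \cite{BonnafeRouquier}. With
suitably scaled parameters, it sends the Euler element $z$ to $\frac{2}{\chi(1)}\sum_in_ie_i$,
where the $n_i$ are the multiplicities of the three characters in the restriction of $\chi$. There
are three characters of degree one, three of degree two and one of degree three. We denote the
corresponding sections of $\cX^T$ by $a_i$, $b_i$ and $c$. Then
$$z(a_i)=2e_i,\qquad z(b_i)=-e_i,\qquad z(c)=0.$$
The incidences between these sections are the Calogero--Moser families, which are known
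\cite{BonnafeThiel}. We need the scheme structure as well. Put
$$\varepsilon=e_1e_2e_3\qquad\text{and}\qquad f(z)=\prod_{i=1}^3(z-2e_i)(z+e_i).$$

\begin{lemma}\label{lem:ring}--- We have
$A=R[z,w]/\big(zw,\ w^2-\varepsilon w,\ f(z)+8\varepsilon w\big)$, where $w(a_i)=w(b_i)=0$ and
$w(c)=\varepsilon$. The elements $1,z,\ldots,z^5,w$, of degrees $0,2,\ldots,10$ and $6$, form an
$R$-basis.
\end{lemma}

\begin{proof}
We start from the presentation of $\C[X]$ by eight generators and nine relations in
\cite[Tables 1 and 2]{LehnSorger}. Only the generators $z_1$ and $z_8$, of degrees $2$ and $6$,
have $T$-weight zero. Setting the others equal to zero we get
$$\C[X^T]=\C[z_1,z_8]/\big(z_1^4+3\sqrt{-3}\,z_1z_8,\ z_1^3z_8,\ z_8^2\big).$$
This algebra is spanned by $1,z_1,\ldots,z_1^5$ and $w_0=z_1^3+3\sqrt{-3}\,z_8$, and $z_1w_0=0$.

Multiplying each $\gamma\in\Gamma$ by $\det_\fh(\gamma)$ defines an automorphism of order three of
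the Cherednik algebra, and hence of $A$. It permutes the $e_i$ cyclically, fixes $z$ and is the
identity on the central fibre. The element $z$ lifts $z_1$. Let $w\in A$ be an invariant homogeneous
lift of $w_0$. By the graded Nakayama lemma, $1,z,\ldots,z^5,w$ span $A$ over $R$. As $z$ takes
seven distinct values, the evaluation map $A\to R^7$ has rank seven. So these elements form a basis
and the evaluation map is injective.

Expand $zw=\lambda w+p(z)$ in this basis. The coefficient $\lambda$ is an invariant linear form in
the $e_i$, hence zero. Evaluation at $c$ gives $p(0)=0$. After replacing $w$ by $w-p(z)/z$ we may
assume that $zw=0$. Then $w$ vanishes at the $a_i$ and $b_i$, and $w(c)$ is a nonzero invariant
cubic form.

Next expand $f(z)=rw+p'(z)$ in the basis. The polynomial $p'$ has degree at most five in $z$ and
vanishes at the six values $2e_i$, $-e_i$, so it is zero. Hence $w(c)$ divides
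$f(0)=-8\varepsilon^2$. Being invariant, it is a multiple of $\varepsilon$, and we scale $w$ so
that $w(c)=\varepsilon$. The three relations can now be checked in $R^7$. They suffice, because
they reduce every polynomial in $z$ and $w$ to a combination of the basis elements.
\end{proof}

The next lemma disposes of singular candidates. It uses nothing about $Y$ except that $Y^T$ is
finite.

\begin{lemma}\label{lem:smooth}--- If {\em (H2)} holds, then $Y^!$ is smooth and $T^!$ has exactly
seven fixed points on it.
\end{lemma}

\begin{proof}
Let $V$ be a general fibre of $\cX^!$, and thus of $\cY^!$. By (H2) and the localisation theorem,
$\C[V^{T^!}]\cong H^*(Y^T,\C)=\C^7$. Let $\fm$ be the maximal ideal of a fixed point $x\in V$. As
$x$ is a reduced isolated point of the fixed scheme, the weight zero does not occur in
$\fm/\fm^2$. The components $\mu$ of the moment map are $T^!$-invariant. If we normalise them to
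vanish at $x$, they therefore lie in $\fm^2$.

The Poisson bracket induces a skew form on $\fm/\fm^2$. Suppose that the class of $h\in\fm$ lies in
its kernel. Then $\{\fm,h\}\subset\fm$, so $\{\mu,h\}\in\{\fm^2,h\}\subset\fm^2$. This says that
the class of $h$ has weight zero, and so it vanishes. The form is thus nondegenerate. Its rank is
at most $\dim V$ by semicontinuity. Hence $\dim\fm/\fm^2\leq\dim V$, and $V$ is smooth at $x$.

Suppose that $Y^!$ is singular. Let $S$ be the last nonempty member of the sequence of reduced
loci $\Sing\cY^!$, $\Sing\Sing\cY^!,\ldots$ It is closed and stable under $\C^*\times T^!$. So it
meets the core, and by Borel's theorem it contains a $T^!$-fixed point $y$ of the core. By local
triviality, $S$ is smooth over the base at $y$. Since $T^!$ is a torus acting fibrewise, the same
is true of $S^{T^!}$. Hence $S^{T^!}$ meets the general fibre $V$ in a singular fixed point, which
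we have just excluded.

So $Y^!$ is smooth, and $\cY^!$ and its fixed locus are smooth over the base. The fixed locus is
also proper over the base, because $(\cX^!)^{T^!}$ is finite over it by (H2). Its general fibre
consists of seven points, and hence so does its central fibre.
\end{proof}

Together with Theorem~\ref{thm:A}, this already shows that (H2) and (D2) are incompatible, even for
singular $Y^!$. Without (D2) we have:

\begin{theorem}\label{thm:B}--- There is no conical symplectic variety $X^!$, with a $\Q$-factorial
terminalisation $Y^!$ and a Hamiltonian torus $T^!$, that satisfies {\em (H1)}, {\em (H2)} and
{\em (H3)}.
\end{theorem}

\begin{proof}
Suppose otherwise, and write $M=Y^!$ and $H=T^!$. By Lemma~\ref{lem:smooth}, $M$ is a conical
symplectic resolution with seven fixed points. Under (H1), restriction to these points gives seven
distinct $R$-algebra homomorphisms $A\to R$. As $A$ has rank seven, they are $a_i$, $b_i$ and $c$,
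and we name the points accordingly. By ($*$) and Lemma~\ref{lem:ring}, the cohomology of the core is
$A/R_{>0}A$, whose top degree is $10$. So the core has dimension five, and $\dim M=10$ by (H3). At
each fixed point there are five pairs of opposite nonzero tangent weights, which are linear forms in
the $e_i$. We shall see that these weights cannot be chosen consistently.

Following Chang and Skjelbred \cite{ChangSkjelbred}, we pass to the fixed loci of subtori. For
$\zeta\in\ft^!$, the localisation theorem identifies the specialisation $A_\zeta$ of $A$ with the
cohomology algebra of the zero locus $M^\zeta$, as ungraded algebras. The local factors of
$A_\zeta$ are the cohomology algebras of the components of $M^\zeta$. In what follows, $(i,j,k)$ is
an arbitrary permutation of $(1,2,3)$.

Take first the point $\zeta$ with $(e_i,e_j,e_k)=(1,1,-2)$. Lemma~\ref{lem:ring} gives
$$A_\zeta[z^{-1}]=\C[z]/\big((z-2)^3(z+1)^2(z+4)\big).$$
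The factor at $z=2$ belongs to a component that contains $a_i$, $a_j$ and $b_k$. The square of its
maximal ideal is nonzero, so this component has cohomology in some degree $\geq4$. By ($*$) it
contains an isotropic subvariety of dimension at least two, and its own dimension is at least
four. The factor at $z=-1$ belongs to a component that contains $b_i$ and $b_j$ and so has
dimension at least two.

Take next the point with $(e_i,e_j,e_k)=(0,1,-1)$. Here both $z$ and $w$ vanish at $a_i$, $b_i$ and
$c$. These three points therefore lie in one component, again of dimension at least two.

The dimension of $M^\zeta$ at a fixed point is the number of tangent weights that vanish on
$\zeta$. The components just found account for at least $4+4+2$ weights at each $a_i$, and for at
least $4+2+2+2$ weights at each $b_i$. As there are only ten, all the dimension bounds are attained
and these points have no further weights.

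On a two-dimensional component the pair of weights is the same at all fixed points. Indeed, the
kernel of either weight is the subgroup of $H$ that acts trivially on the component, and a
character is determined up to sign by its kernel. We record a pair of weights $\pm x\eta$, where
$\eta$ is one of the forms $e_i$ or $e_i-e_j$, by the positive number $|x|$. The result is shown in
Table~1. There $u_i$ and $v_i$ are positive numbers, and $P_{ij}$ and $Q_i$ are multisets of two
positive numbers. At $c$, the numbers $u_1$, $u_2$, $u_3$ occur in the directions $e_1$, $e_2$,
$e_3$.

\begin{table}[ht]
Table 1: the tangent weights at $a_i$ and $b_i$.
$$\begin{array}{c|cccc}
&e_i&e_i-e_j&e_i-e_k&e_j-e_k\\\hline
a_i&u_i&P_{ij}&P_{ik}&\text{none}\\
b_i&u_i&v_k&v_j&Q_i
\end{array}$$
\end{table}

The eigenvalues of $\zeta$ on the normal bundle are constant along each component of $M^\zeta$.
Taking absolute values for the three kinds of components, we obtain the following relations
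between multisets:
\begin{align}
\{u_i\}\sqcup3P_{ik}&=\{2u_k,\,3v_i,\,3v_j\},\label{eq:one}\\
\{u_i,\,3v_j\}\sqcup3Q_i&=\{u_j,\,3v_i\}\sqcup3Q_j,\label{eq:two}\\
P_{ij}\sqcup P_{ik}&=\{v_j,\,v_k\}\sqcup2Q_i\ \supset\ \{u_j,\,u_k\}.\label{eq:three}
\end{align}
The first compares $a_i$ with $b_k$, the second $b_i$ with $b_j$, and the third $a_i$ with $b_i$
and $c$.

Let $u$ be the largest of the $u_i$ and $v$ the largest of the $v_i$. By \eqref{eq:one}, every
element of $P_{ik}$ equals $v_i$, $v_j$ or $\frac23u_k$. By \eqref{eq:three}, the number $u$ occurs
in one of these multisets. Since $\frac23u_k<u$, it equals one of the $v_i$, and so $u\leq v$.
Consequently all elements of the $P_{ik}$ are at most $v$, and by \eqref{eq:three} all elements of
the $Q_i$ are at most $v/2$.

Choose $j$ with $v_j=v$. For either $i\neq j$, the entry $3v$ on the left of \eqref{eq:two} can
only be matched by $3v_i$ on the right. Hence $v_1=v_2=v_3=v$. As $u_i<3v$, relation
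\eqref{eq:one} now forces $u_i=2u_k$ whenever $i\neq k$. This is impossible for positive numbers.
\end{proof}

Condition (H3) served only to fix the dimension of $M$. We have not decided whether (H1) and (H2)
alone can be satisfied. By the results above, a variety satisfying them would have a symplectic
resolution of dimension at least twelve with a core of dimension five, and it would violate (D2).

\end{document}
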